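\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\nH}{\nabla\!_{\mathbb{H}}}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\sech}{sech}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Optimal non-radial Hardy inequalities in $\bH^n$]{Optimal non-radial Hardy inequalities on homogeneous cones of the Heisenberg group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the optimal constant in the $L^p$ Hardy inequality on circular homogeneous cones of the Heisenberg group $\bH^n$, when only derivatives tangent to the Carnot-Carath\'eodory spheres are allowed. The constant equals $(2\pi n/p)^p$ precisely when the cone lies inside a critical one. For $p=2$ we locate the critical cone between the largest zeros of two consecutive Legendre polynomials, and we sharpen the weighted inequality of Franceschi and Prandi to one that admits no further improvement.

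We then prove that, for $n\ge2$, narrow circular cones have the smallest constant among all homogeneous cones of the same aperture. For $p=2$ and $n\ge4$, this gives the largest aperture for which the inequality with constant $\pi^2n^2$ holds on every cone.
\end{abstract}

\maketitle

\section{Introduction}

On a cone $C\subset\R^d$ with base $\Sigma\subset\bS^{d-1}$, the sharp Hardy inequality reads
\[
\int_C|\nabla u|^2\,dx\ge\left(\frac{(d-2)^2}{4}+\lambda_1(\Sigma)\right)\int_C\frac{u^2}{|x|^2}\,dx,\qquad u\in C_c^\infty(C),
\]
see, e.g., \cite{FM}. The Dirichlet eigenvalue $\lambda_1(\Sigma)$ is the optimal constant when only the derivatives tangent to the spheres $\{|x|=t\}$ are kept. For a spherical cap it is determined by a zero of a Legendre function, and caps minimize it among bases of given area. This paper is about the Heisenberg counterparts of these two facts.

We write $(\xi,z)\in\mathbb C^n\times\R$, $\xi=x+iy$, for the points of $\bH^n$. The horizontal gradient $\nH$ is taken with respect to the orthonormal frame
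\[
X_j=\partial_{x_j}-\frac{y_j}2\partial_z,\qquad Y_j=\partial_{y_j}+\frac{x_j}2\partial_z,\qquad j=1,\dots,n.
\]
Let $\delta$ be the Carnot-Carath\'eodory distance from the origin, $B_1=\{\delta<1\}$, and $\cZ=\{\xi=0\}$. Integrals on $\bH^n$ are taken with respect to the Lebesgue measure.

The sharp Hardy inequality of Garofalo and Lanconelli \cite{GL} has constant $n^2$ and a weight that vanishes on $\cZ$. Franceschi and Prandi \cite{FP} showed that for the weight $\delta^{-2}$ the optimal constant is smaller than $n^2$, and that it drops to zero if only the derivative along $\nH\delta$ is kept. Explicit lower bounds for the full gradient were later found in \cite{DFFP}. For inequalities involving the distance from the boundary of a domain, see \cite{BCT,La}.

\subsection{Circular cones}

Each point outside $\cZ$ determines a unique pair $(t,r)\in(0,\infty)\times(-2\pi,2\pi)$ such that
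\begin{equation}\label{eq:polar}
|\xi|=t\,\frac{\sin(r/2)}{r/2},\qquad z=t^2\,\frac{r-\sin r}{2r^2},
\end{equation}
and $t=\delta(\xi,z)$, see \cite[Section 2]{FP}. We set $\psi(\xi,z)=r$, and $\psi=\pm2\pi$ on the two halves of $\cZ\setminus\{0\}$.

A \emph{homogeneous cone} is a non-empty open set $C\subset\bH^n\setminus\{0\}$ invariant under the dilations $(\xi,z)\mapsto(\lambda\xi,\lambda^2z)$. The \emph{circular cones} are the sets $C_\rho=\{\psi>\rho\}$, $|\rho|<2\pi$. Thus $C_0=\{z>0\}$, while for $\rho>0$ the cone $C_\rho$ is a solid paraboloid, which shrinks to a half-line as $\rho\to2\pi$. Denoting by $\nH^\perp u$ the part of $\nH u$ orthogonal to $\nH\delta$, we study
\[
c^\perp_{n,p}(C)=\inf_{u\in C^\infty_c(C)}\frac{\int_C|\nH^\perp u|^p}{\int_C|u|^p\delta^{-p}},\qquad 1<p<\infty.
\]
The index $p$ is omitted when $p=2$.

The main result of \cite{FP} (Theorem 5 there) is that, for $\rho\ge0$,
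\begin{equation}\label{eq:FP1}
\int_{C_\rho}\frac{|\nH^\perp u|^2}{\psi}\ge\frac{n^2}4\int_{C_\rho}\frac{u^2}{\delta^2}\,\psi,\qquad u\in C_c^\infty(C_\rho),
\end{equation}
with sharp constant. From it they deduce \cite[Theorem 2]{FP}
\begin{equation}\label{eq:FP2}
\frac{n^2\rho^2}4\le c_n^\perp(C_\rho)\le\pi^2n^2.
\end{equation}
To our knowledge these are the best bounds available. They do not give the constant for any cone, and the lower one is void for the half-space. Our first theorem gives the constant for all $n$, $p$ and $\rho$. Let
\[
\beta(r)=\frac{r^2}{2-r\cot(r/2)},
\]
and let $j_0$ be the first positive zero of the Bessel function $J_0$.

\begin{thm}\label{thm:main}
Let $n\ge1$ and $1<p<\infty$.
\begin{enumerate}
\item[i.] For every $\rho\in(-2\pi,2\pi)$, the constant $c^\perp_{n,p}(C_\rho)$ is positive. It is the largest $\lambda$ for which the solution of
\begin{equation}\label{eq:ode}
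(p-1)\beta(r)\chi'=p-1-nr\chi+\lambda|\chi|^p,\qquad\chi(\rho)=0,
\end{equation}
exists on the whole of $[\rho,2\pi)$.
\item[ii.] There is $\rho^*_{n,p}\in(-2\pi,2\pi)$ such that
\[
c^\perp_{n,p}(C_\rho)=\left(\frac{2\pi n}p\right)^p\ \text{ if }\rho\ge\rho^*_{n,p},\qquad
c^\perp_{n,p}(C_\rho)<\left(\frac{2\pi n}p\right)^p\ \text{ if }\rho<\rho^*_{n,p}.
\]
\item[iii.] As $n\to\infty$, we have $2\pi-\rho^*_{n,p}\sim\pi(p-1)j_0^2/(4n^2)$.
\end{enumerate}
\end{thm}

For $p=2$ the constant can be read off an explicit series (Remark~\ref{rem:jost}), and we have the following estimates. We denote by $\eta_\ell$ the largest zero of the Legendre polynomial $P_\ell$.

\begin{thm}\label{thm:two}
For every $n\ge1$ the following hold.
\begin{enumerate}
\item[i.] $2\pi\eta_{2n}\le\rho_n^*\le2\pi\eta_{2n+1}$.
\item[ii.] On the half-space, $6n-\dfrac9{\pi^2}\le c_n^\perp(C_0)\le6n-\dfrac35$.
\item[iii.] For $\rho\ge0$, $c_n^\perp(C_\rho)\le\left(\dfrac{n\rho}2+3\sqrt n\right)^2$.
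\end{enumerate}
\end{thm}

Thus the upper bound in \eqref{eq:FP2} is an equality on all narrow cones, while the lower bound gives the leading order as $n\to\infty$ with $\rho>0$ fixed. We also find a form of \eqref{eq:FP1} that is optimal in the sense of criticality theory (see \cite{DFP}).

\begin{thm}\label{thm:weighted}
Let $0\le\rho<2\pi$, and let $R_\rho=\frac{\sin(\rho/2)}{\rho/2}$, with $R_0=1$. For all $u\in C_c^\infty(C_\rho)$,
\begin{equation}\label{eq:weighted}
\int_{C_\rho}\frac{|\nH^\perp u|^2}{\psi}\ge\int_{C_\rho}\left(\frac{n^2}4+\frac1{16\log^2(R_\rho\,\delta/|\xi|)}\right)\frac{u^2}{\delta^2}\,\psi.
\end{equation}
If $V\ge0$ is continuous and \eqref{eq:weighted} remains true with $\int_{C_\rho}Vu^2$ added to its right-hand side, then $V\equiv0$.
\end{thm}

\subsection{Arbitrary cones}

We call $|C\cap B_1|$ the \emph{aperture} of $C$. The next result is a Faber--Krahn inequality, with no assumption on the shape or the position of the cone.

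\begin{thm}\label{thm:FK}
Let $n\ge2$ and $1<p<\infty$. Set $\rho_0=1.92\,\pi$ if $n\ge4$, and $\rho_0=1.98\,\pi$ if $n=2,3$. If $\rho\ge\rho_0$, then every homogeneous cone $C$ satisfies
\[
|C\cap B_1|\le|C_\rho\cap B_1|\quad\Longrightarrow\quad c^\perp_{n,p}(C)\ge c^\perp_{n,p}(C_\rho).
\]
\end{thm}

\begin{cor}\label{cor:aperture}
Let $n\ge4$ and $0<a<|B_1|$. The inequality
\begin{equation}\label{eq:best}
\int_C|\nH^\perp u|^2\ge\pi^2n^2\int_C\frac{u^2}{\delta^2},\qquad u\in C_c^\infty(C),
\end{equation}
holds on every homogeneous cone of aperture $a$ if and only if $a\le|C_{\rho_n^*}\cap B_1|$. When \eqref{eq:best} holds and $C$ meets $\cZ$, its constant is sharp.
\end{cor}

\begin{rem}
By Theorem~\ref{thm:main}.iii, the analogous statement holds for every $p$ once $n$ is large. For $n=2,3$, Theorems~\ref{thm:two} and~\ref{thm:FK} give \eqref{eq:best} on all cones of aperture at most $|C_{\rho_0}\cap B_1|$, but we do not determine the optimal aperture. We also do not claim that $\rho_0$ is optimal. Some restriction is needed, however: the conclusion of Theorem~\ref{thm:FK} fails for $\rho=0$, and for every $\rho$ when $n=1$ (Remark~\ref{rem:fail}).
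\end{rem}

\subsection{Structure of the paper}

In Section~\ref{sec:prelim} we describe the Carnot-Carath\'eodory sphere as a cylinder of finite volume with two cusps. The number $\pi^2n^2$ is the bottom of the essential spectrum of a cusp. Theorems~\ref{thm:main}--\ref{thm:weighted} are proved in Section~\ref{sec:circular}. In Section~\ref{sec:FK} we show that small polar caps are isoperimetric on the sphere, and deduce Theorem~\ref{thm:FK} and Corollary~\ref{cor:aperture}. The appendix computes the radial constant of \cite[Theorem 1]{FP} for all $p$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Polar-like coordinates}

We reparametrize the coordinates of \cite{FP} by arc length. Let $r=r(s)$ solve $r'=\beta(r)$, $r(0)=0$, and put $\eta=r/2\pi$.

\begin{lem}\label{lem:beta}
We have
\begin{equation}\label{eq:kappa}
\eta'=\frac{\pi(1-\eta^2)}{2\kappa(\eta)},\qquad\text{where}\qquad1\le\kappa(\eta)\le1+\frac34(1-\eta^2),
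\end{equation}
and
\begin{equation}\label{eq:beta}
6-\frac{3r^2}{2\pi^2}\le\beta(r)\le6-\frac{r^2}{10}.
\end{equation}
In particular, $r:\R\to(-2\pi,2\pi)$ is an odd increasing diffeomorphism, which converges exponentially fast at $\pm\infty$.
\end{lem}

\begin{proof}
The partial fraction expansion of the cotangent gives $\pi^2/\beta=\sum_{k\ge1}(k^2-\eta^2)^{-1}$. So $\kappa=(1-\eta^2)\sum_{k\ge1}(k^2-\eta^2)^{-1}$, and \eqref{eq:kappa} follows from $\sum_{k\ge2}(k^2-1)^{-1}=3/4$.

Moreover, $6/\beta$ is the mean of $(1-\eta^2/k^2)^{-1}$ for the probability weights $6/(\pi k)^2$. This mean is at most $(1-\eta^2)^{-1}$. By Jensen's inequality it is at least $(1-\pi^2\eta^2/15)^{-1}$. These two bounds are \eqref{eq:beta}.
\end{proof}

We set
\begin{equation}\label{eq:W}
R(s)=\frac{\sin(r/2)}{r/2},\qquad W=R^{2n},\qquad\text{so that}\qquad R'=-\frac r2R,\qquad W'=-nrW.
\end{equation}
On $S=\bS^{2n-1}\subset\mathbb C^n$, let $d\omega$ be the uniform probability measure. Let $\nabla_b$ be the projection of the round gradient on the contact planes $\{\omega,i\omega\}^\perp$; it vanishes if $n=1$. On $M=\R\times S$ we use
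\[
d\nu=W\,ds\,d\omega,\qquad|\nabla f|^2=|\partial_sf|^2+R^{-2}|\nabla_bf|^2.
\]
Note that $\nu(M)<\infty$.

\begin{prop}\label{prop:coord}
There is a diffeomorphism $\Psi:(0,\infty)\times M\to\bH^n\setminus\cZ$ under which $\delta=t$, $\psi=r(s)$, $|\xi|=tR(s)$, and the dilations act by $t\mapsto\lambda t$. The Lebesgue measure corresponds to a constant multiple of $t^{2n+1}dt\,d\nu$, and
\[
|\nH^\perp u|\circ\Psi=t^{-1}|\nabla(u\circ\Psi)|.
\]
\end{prop}

\begin{proof}
Write $\xi=h\omega$ with $h=|\xi|$, and let $T$ generate the rotations $\omega\mapsto e^{i\vartheta}\omega$. The horizontal distribution is the orthogonal sum of the contact planes and of the lines spanned by the unit vectors
\[
e_1=\partial_h,\qquad e_2=h^{-1}T+\frac h2\,\partial_z.
\]
The component of $\nH u$ along the contact planes has length $h^{-1}|\nabla_bu|$.

Put $a=r/2$. Differentiating \eqref{eq:polar} in $s$ at fixed $t$ gives
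\[
\partial_sh=-t\sin a,\qquad\partial_sz=\frac{th}2\cos a,\qquad\frac{\partial(h,z)}{\partial(t,s)}=\frac{t^2R}2.
\]
The last identity gives the measure. The first two show that the unit vector $\Xi=-\sin a\,e_1+\cos a\,e_2$ equals $t^{-1}(\partial_s+a\cot a\,T)$. Hence $\Xi$ and the contact planes are tangent to the level sets of $\delta$, and they span the orthogonal complement of $\nH\delta$.

Finally, replace $\omega$ by $e^{i\vartheta(s)}\omega$, where $\vartheta'=a\cot a$. This preserves $d\omega$ and $|\nabla_bu|$, and turns $\Xi$ into $t^{-1}\partial_s$.
\end{proof}

\subsection{Reduction to the unit sphere}

A homogeneous cone $C$ determines the open set $\Omega=\{\Psi(1,\cdot)\in C\}\subset M$, and its aperture is a fixed multiple of $\nu(\Omega)$. For $C_\rho$ we get $\Omega_\rho=(s_\rho,\infty)\times S$, where $r(s_\rho)=\rho$.

\begin{prop}\label{prop:red}
We have
\[
c^\perp_{n,p}(C)=\inf_{f\in C_c^\infty(\Omega)}\frac{\int|\nabla f|^p\,d\nu}{\int|f|^p\,d\nu},\qquad
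c^\perp_{n,p}(C_\rho)=\inf_{f\in C_c^\infty(s_\rho,\infty)}\frac{\int|f'|^pW\,ds}{\int|f|^pW\,ds}.
\]
\end{prop}

\begin{proof}
Functions of the form $u\circ\Psi=g(t)f$ show that $c^\perp_{n,p}(C)$ is at most the first infimum. Conversely, let $u\in C_c^\infty(C)$, fix $t$, and set $f=u\circ\Psi(t,\cdot)$. Both $f$ and $|\nabla f|$ are bounded. Since $\nu$ is finite, multiplying by cut-off functions $\varphi(s/j)$ approximates $f$ by elements of $C_c^\infty(\Omega)$, with convergence of both integrals. It remains to integrate against $t^{2n+1-p}dt$.

For $\Omega_\rho$, functions of $s$ alone give one inequality. The other follows by dropping $\nabla_bf$ and arguing for each fixed $\omega$.
\end{proof}

\section{Optimal constants on circular cones}\label{sec:circular}

Let $b$ be a bounded continuous function on $[0,\infty)$ with $\liminf_{\sigma\to\infty}b(\sigma)>0$. Set $w(\sigma)=\exp(-\int_0^\sigma b)$ and
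\[
\lambda_p[b]=\inf_{f\in C_c^\infty(0,\infty)}\frac{\int|f'|^pw}{\int|f|^pw}.
\]
As $w$ is integrable, bounded Lipschitz functions with $f(0)=0$ are also admissible. By Proposition~\ref{prop:red} and \eqref{eq:W},
\[
c^\perp_{n,p}(C_\rho)=\lambda_p[b_\rho],\qquad b_\rho(\sigma)=n\,r(s_\rho+\sigma).
\]
We use a form of the classical Riccati technique, see \cite{DR}.

\begin{lem}\label{lem:ric}
For $\lambda>0$, the following are equivalent.
\begin{enumerate}
\item[(a)] $\lambda\le\lambda_p[b]$.
\item[(b)] The solution of $(p-1)\chi'=p-1-b\chi+\lambda|\chi|^p$, $\chi(0)=0$, exists on $[0,\infty)$.
\item[(c)] There is a positive $\chi\in C^1(0,\infty)$ with $(p-1)\chi'\ge p-1-b\chi+\lambda\chi^p$.
\end{enumerate}
Moreover, $\lambda_p[b]>0$, and $b_1\le b_2$ implies $\lambda_p[b_1]\le\lambda_p[b_2]$.
\end{lem}

\begin{proof}
The solution in (b) has $\chi'=1$ wherever it vanishes. So it is positive for $\sigma>0$, and (b) implies (c). Under (c), Young's inequality and an integration by parts give
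\[
\int|f'|^pw\ge\int\Big((|f|^p)'\chi^{1-p}-(p-1)\frac{|f|^p}{\chi^{p}}\Big)w
=\int\frac{b\chi+(p-1)(\chi'-1)}{\chi^p}|f|^pw\ge\lambda\int|f|^pw,
\]
which is (a).

Suppose that (b) fails, so that $\chi\to+\infty$ at a finite $\sigma_1$. Define $f(\sigma)=\exp(-\int_\sigma^{\sigma_1}\chi^{-1})$ for $\sigma<\sigma_1$, and $f=1$ afterwards. Since $\chi=\sigma+O(\sigma^2)$ near $0$, the function $f$ is Lipschitz and $f(0)=0$. On $(0,\sigma_1)$ the above computation holds with equalities, and the boundary term $f^p\chi^{1-p}w$ vanishes at both ends. Hence $\int|f'|^pw=\lambda\int_0^{\sigma_1}f^pw<\lambda\int f^pw$, and (a) fails.

The solution of $(p-1)\chi'=p-b\chi$, $\chi(0)=0$, is positive and bounded. It satisfies (c) with $\lambda=\|\chi\|_\infty^{-p}$, so $\lambda_p[b]>0$. Monotonicity in $b$ is immediate from (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part i is Lemma~\ref{lem:ric}, written in the variable $r$.

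Let $\Lambda=(2\pi n/p)^p$. For $\lambda>\Lambda$, the function $p-1-2\pi n\chi+\lambda\chi^p$ is positive on $[0,\infty)$ and superlinear. Since $b_\rho\le2\pi n$, condition (b) fails. Thus $c^\perp_{n,p}(C_\rho)\le\Lambda$.

The map $\rho\mapsto c^\perp_{n,p}(C_\rho)$ is non-decreasing. It is right-continuous, because a test function on $C_\rho$ is supported in some $C_{\rho'}$ with $\rho'>\rho$. It tends to $0$ as $\rho\to-2\pi$, as cut-offs of the constant function on $M$ show. For part ii it therefore suffices to prove that the value $\Lambda$ is taken.

Take $\lambda=\Lambda$ and substitute
\[
\zeta^2=\frac{8n^2}{p-1}(1-\eta),\qquad\chi=\frac p{2\pi n}\Big(1-\frac U{2n}\Big).
\]
The variable $\zeta$ ranges over $(0,\zeta_\rho]$, where $\zeta_\rho$ corresponds to $r=\rho$. By \eqref{eq:kappa}, the equation in (b) becomes
\begin{equation}\label{eq:U}
\frac{1+\eta}{2\kappa}\,\zeta\,\frac{dU}{d\zeta}=G\Big(\frac U{2n}\Big)U^2+\Big(1-\frac U{2n}\Big)\zeta^2,
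\qquad G(v)=\frac{2\big((1-v)^p-1+pv\big)}{p(p-1)v^2}.
\end{equation}
Condition (c) asks for a function $U<2n$ satisfying \eqref{eq:U} with $\ge$ in place of $=$. Here $G$ is continuous and positive on $[0,1]$, with $G(0)=1$. The factor $(1+\eta)/2\kappa$ lies in $(0,1]$ and tends to $1$ as $\zeta/n\to0$.

For $\theta>0$, the function
\[
U_\theta(\zeta)=\zeta\,\frac{J_1(\theta\zeta)}{J_0(\theta\zeta)}\qquad\text{solves}\qquad\zeta U_\theta'=\theta(U_\theta^2+\zeta^2)
\]
on $(0,j_0/\theta)$. It is positive, tends to $0$ at $0$, and blows up at $j_0/\theta$. For fixed $n$, the function $U_2$ satisfies (c) when $\zeta_\rho$ is small enough. This proves part ii.

Part iii amounts to $\zeta_{\rho^*_{n,p}}\to j_0$. If $\zeta_0<j_0$, pick $\theta>1$ with $\theta\zeta_0<j_0$. Then $U_\theta$ is bounded on $(0,\zeta_0]$ and satisfies (c) there for large $n$. Hence $\liminf\zeta_{\rho^*_{n,p}}\ge j_0$.

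Conversely, suppose that (b) holds with $\zeta_\rho=\zeta_0>j_0$ for arbitrarily large $n$. The solution $\chi$ stays below $p/(2\pi n)$. Indeed, otherwise it would enter the region where $p-1-2\pi n\chi+\Lambda\chi^p$ is positive and increasing, and blow up. So $0<U\le2n$, and \eqref{eq:U} gives $\zeta U'\ge cU^2$ with $c=\min_{[0,1]}G$. Integrating, we get $U\le1/(c\log(\zeta_0/\zeta))$.

Fix $\theta<1$ and $\zeta_1$ with $j_0/\theta<\zeta_1<\zeta_0$. On $(0,\zeta_1]$ the function $U$ is bounded independently of $n$, so $\zeta U'\ge\theta(U^2+\zeta^2)$ there for large $n$. It follows that $\zeta(U-U_\theta)'\ge2\theta U_\theta(U-U_\theta)$ on $(0,j_0/\theta)$. In other words, $J_0(\theta\zeta)^2(U-U_\theta)$ is non-decreasing. Its limit at $0$ is non-negative, so $U\ge U_\theta$. This contradicts the boundedness of $U$.
\end{proof}

For $p=2$ and smooth $b$, the substitution $g=\sqrt w f$ gives
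\begin{equation}\label{eq:liouville}
\int f'^2w=\int g'^2+\Big(\frac{b^2}4-\frac{b'}2\Big)g^2.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
We compare $b_\rho$ with the functions $b(\sigma)=2\ell\gamma\tanh(\gamma\sigma+\sigma_0)$, where $\ell,\gamma>0$.

i. We claim that, for integer $\ell$,
\begin{equation}\label{eq:model}
\lambda_2[b]\ge\gamma^2\ell^2\iff\tanh\sigma_0\ge\eta_\ell.
\end{equation}
By \eqref{eq:liouville}, the left-hand condition means that the form
\[
Q(g)=\int g'^2-\gamma^2\ell(\ell+1)\sech^2(\gamma\sigma+\sigma_0)\,g^2
\]
is non-negative on $C_c^\infty(0,\infty)$. Its Euler--Lagrange equation has the bounded solution $g_0=P_\ell(\tanh(\gamma\sigma+\sigma_0))$. If $\tanh\sigma_0\ge\eta_\ell$, then $g_0>0$ on $(0,\infty)$, and so $Q\ge0$.

Otherwise, let $\sigma_1>0$ be the last zero of $g_0$. Let $g_j=g_0\varphi(\sigma/j)\mathbf 1_{\{\sigma>\sigma_1\}}$, where $\varphi$ is a cut-off function equal to $1$ near $0$. Then $Q(g_j)\to0$, while $Q(g_j,g)\to-g_0'(\sigma_1)g(\sigma_1)$ for each test function $g$. Since $g_0'(\sigma_1)\neq0$, the Cauchy--Schwarz inequality rules out $Q\ge0$. This proves \eqref{eq:model}.

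Choose $\tanh\sigma_0=\rho/2\pi$ and $\gamma=\pi n/\ell$. Since $\kappa\ge1$, comparison in \eqref{eq:kappa} gives $b_\rho\le b$ for $\ell=2n$. So $c_n^\perp(C_\rho)<\pi^2n^2$ whenever $\rho<2\pi\eta_{2n}$.

Next, we have $1-\eta_{2n+1}^2\le2/(3n)$. For $n=1$ this holds because $\eta_3^2=3/5$. For $n\ge2$ it follows from $6\pi^2n\le(4n+3)^2$ and Bruns' inequality $\arccos\eta_\ell\le2\pi/(2\ell+1)$, see \cite[Theorem 6.21.2]{Sz}. Hence $\kappa\le(2n+1)/2n$ on $[\eta_{2n+1},1)$. For $\rho\ge2\pi\eta_{2n+1}$ this yields $b_\rho\ge b$ with $\ell=2n+1$, and thus $c_n^\perp(C_\rho)\ge\pi^2n^2$.

ii. Let $b=(6n/\gamma)\tanh(\gamma\sigma)$ with $\gamma^2<3n$. The function $f=\sinh(\gamma\sigma)$ is positive, solves $-f''+bf'=(6n-\gamma^2)f$, and satisfies $f,f'\in L^2(w)$. Hence $\lambda_2[b]=6n-\gamma^2$. Now $b/n$ solves $r'=6-\gamma^2r^2/6$. By \eqref{eq:beta}, we have $b\le b_0$ for $\gamma^2=9/\pi^2$, and $b\ge b_0$ for $\gamma^2=3/5$.

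iii. We have $0\le b_\rho\le n\rho+6n\sigma$ and $b_\rho'\ge0$. The function $g=\sigma e^{-3n\sigma^2/2}$ satisfies $\int g'^2+9n^2\sigma^2g^2=9n\int g^2$. Insert it in \eqref{eq:liouville} and apply Minkowski's inequality.
\end{proof}

\begin{rem}\label{rem:jost}
By \eqref{eq:liouville}, $c_n^\perp(C_\rho)$ is the bottom of the Dirichlet spectrum of $-\partial_s^2+\pi^2n^2-q$ on $(s_\rho,\infty)$, where $q=n^2(\pi^2-r^2/4)+n\beta(r)/2$ decays exponentially. For $k>0$, the decaying solution at energy $\pi^2n^2-k^2$ is the Jost solution $e^{-ks}F(k,s)$, where
\[
F(k,s_0)=1+\sum_{j\ge1}(-1)^j\int_{s_0<s_1<\dots<s_j}\prod_{i=1}^j\frac{1-e^{-2k(s_i-s_{i-1})}}{2k}\,q(s_i)\,ds_i.
\]
So, for $\rho<\rho_n^*$, we have $c_n^\perp(C_\rho)=\pi^2n^2-k^2$, with $k$ the largest positive zero of $F(\cdot,s_\rho)$.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{thm:weighted}]
Arguing as in Proposition~\ref{prop:red}, it suffices to consider $f\in C_c^\infty(s_\rho,\infty)$ and the variable $s$ alone. Let $\tau=\log(R_\rho/R)\in(0,\infty)$ and $g=\sqrt Wf$. By \eqref{eq:W}, $d\tau/ds=r/2$ and $W=R_\rho^{2n}e^{-2n\tau}$. Therefore
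\[
\int\frac{f'^2}r\,W\,ds-\int\Big(\frac{n^2}4+\frac1{16\tau^2}\Big)f^2\,rW\,ds=\frac12\int\Big(|\partial_\tau g|^2-\frac{g^2}{4\tau^2}\Big)d\tau=\frac12\int\tau\,\Big|\partial_\tau\frac g{\sqrt\tau}\Big|^2d\tau.
\]
This proves \eqref{eq:weighted}.

Now take $g_j=\sqrt\tau\,\varphi(j^{-1}\log\tau)$, with $\varphi$ a cut-off function equal to $1$ near $0$. The last integral is then $O(1/j)$. Set $u_j=h(t)g_j/\sqrt W$, with $h\in C_c^\infty(0,\infty)$. The difference between the two sides of \eqref{eq:weighted} tends to $0$, while $u_j\to h\sqrt{\tau/W}$ on $C_\rho\setminus\cZ$. Since $h$ is arbitrary, Fatou's lemma forces $V\equiv0$.
\end{proof}

\section{Non-radial constants on arbitrary cones}\label{sec:FK}

For a relatively compact open set $E\subset M$ with smooth boundary, let
\[
\Per(E)=\int_{\partial E}\big(N_s^2+R^{-2}|N_b|^2\big)^{1/2}\,W\,d\mathcal A.
\]
Here $N$ is the outer unit normal for the product metric, and $N_b$ is its projection on the contact planes. The area $\mathcal A$ is normalized by the same factor as $d\omega$. Similarly, $\Per_b(A)=\int_{\partial A}|N_b|\,d\mathcal A$ for a smooth open set $A\subset S$, and $|A|$ is its $d\omega$-measure.

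The perimeter of polar caps, as a function of their volume, is the function $\cJ$ on $[0,\nu(M)]$ defined by
\[
\cJ\Big(\int_s^\infty W\Big)=W(s).
\]
It is symmetric about the midpoint and vanishes at the endpoints. By \eqref{eq:W} and \eqref{eq:beta},
\begin{equation}\label{eq:J}
\cJ'=nr,\qquad0>\cJ\cJ''=-n\beta(r)\ge-6n.
\end{equation}
Our goal is the following isoperimetric inequality.

\begin{prop}\label{prop:iso}
Let $n\ge2$. If $\nu(E)<\nu(\Omega_{\rho_0})$, then $\Per(E)\ge\cJ(\nu(E))$.
\end{prop}

The proof compares the slices of $E$ with Gaussian half-lines. Let $\cI=\Phi'\circ\Phi^{-1}$ be the Gaussian isoperimetric profile, where $\Phi$ is the standard normal distribution function. We need two lemmas. The first uses Ledoux's heat flow method \cite{Le}, which was adapted to subelliptic operators in \cite{BB}.

\begin{lem}\label{lem:slice}
Let $n\ge2$, and let $A\subset S$ be a smooth open set with $m=\min\{|A|,1-|A|\}>0$. Then
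\[
\Per_b(A)^2\ge\frac{6n}{K_n}\,\frac{e^L-1}L\,\cI(m)^2,\qquad\text{where}\quad L=\frac1n\log\frac{0.7}m,\quad K_n=\frac{100\,n^2(n+3)}{7(n-1)^3}.
\]
\end{lem}

\begin{proof}
We use two known results. The first is the sharp Sobolev inequality of Jerison and Lee \cite{JL} on $S$:
\begin{equation}\label{eq:JL}
\|\nabla_bg\|_2^2+(n-1)^2\|g\|_2^2\ge(n-1)^2\|g\|_{2n/(n-1)}^2.
\end{equation}
The second is the reverse Poincar\'e inequality for the sub-Laplacian $\Delta_b$:
\begin{equation}\label{eq:RP}
|\nabla_be^{t\Delta_b}g|^2\le\frac\alpha{2t}\Big(e^{t\Delta_b}g^2-(e^{t\Delta_b}g)^2\Big),\qquad\alpha=\frac{n+3}{n-1}.
\end{equation}
This is \cite[Proposition 3.2]{BB}. It applies because $S$ is Sasakian with positive Webster--Ricci curvature, and hence satisfies $CD(0,\frac{n-1}2,1,2n-2)$ by \cite[Theorem 1.7]{BG}.

We may assume $|A|=m$. Let $H(t)=\int_Ae^{t\Delta_b}\mathbf 1_A\,d\omega$, and write $P=\Per_b(A)$. The variance in \eqref{eq:RP} is at most $1/4$ for $g=\mathbf 1_A$. So the divergence theorem gives
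\begin{equation}\label{eq:Hup}
-H'(t)\le P\sqrt{\frac\alpha{8t}},\qquad m-H(t)\le P\sqrt{\frac{\alpha t}2}.
\end{equation}
On the other hand, $g=e^{t\Delta_b/2}\mathbf 1_A$ satisfies $\|g\|_1=m$, $\|g\|_2^2=H$ and $\|\nabla_bg\|_2^2=-H'$. H\"older's inequality and \eqref{eq:JL} give
\[
-H'\ge(n-1)^2H\big((H/m^2)^{1/n}-1\big).
\]
In particular $P>0$. Choose $t$ such that $P\sqrt{\alpha t/2}=0.3\,m$. Then $H(t)\ge0.7\,m$ and $-H'(t)\le\alpha P^2/(1.2\,m)$ by \eqref{eq:Hup}. Consequently
\[
P^2\ge0.84\,\frac{(n-1)^3}{n+3}\,m^2(e^L-1).
\]

It remains to check that $\cI(m)^2\le2nLm^2$. The function $\cI(m)^2/(2m^2)+\log m$ is increasing, since $m$ times its derivative is the variance of a standard Gaussian conditioned on a half-line of measure $m$. Its value at $m=1/2$ is $1/\pi-\log2<\log0.7$.
\end{proof}

The second lemma combines Ehrhard's symmetrization \cite{Eh} with the Bakry--Ledoux proof \cite{BL} of Bobkov's inequality \cite{Bo}.

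\begin{lem}\label{lem:bobkov}
If $m:\R\to[0,1]$ is absolutely continuous with compact support, then
\[
\int\sqrt{m'^2+6n\,\cI(m)^2}\;W\,ds\ge\cJ\Big(\int mW\,ds\Big).
\]
\end{lem}

\begin{proof}
We may assume $m\not\equiv0$. Convolve $m$ with a narrow Gaussian and then replace it by $\varepsilon+(1-2\varepsilon)m$. By approximation, it suffices to treat the resulting function, which is real analytic, non-constant, and takes values in $[\varepsilon,1-\varepsilon]$.

Put $k=\sqrt{6n}$ and $\gamma(\sigma)=k\Phi'(k\sigma)$. Write $m=\Phi(kh)$, and let $v(\sigma)=\int_{\{h>\sigma\}}W\,ds$. Then $\int v\gamma=\int mW$. Since $h'\ne0$ a.e., the function $v$ is absolutely continuous, with $-v'(\sigma)=\sum_{h(s)=\sigma}W/|h'|$.

As $\cJ$ is concave and symmetric, it is subadditive and satisfies $\cJ(v_1-v_2)\le\cJ(v_1)+\cJ(v_2)$. Applying this to the intervals that form $\{h>\sigma\}$, we get $\sum_{h(s)=\sigma}W\ge\cJ(v(\sigma))$. By the area formula and Minkowski's inequality, the left-hand side of the statement equals
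\[
\int\gamma(h)\sqrt{1+h'^2}\,W\,ds=\int\gamma(\sigma)\sum_{h(s)=\sigma}W\sqrt{1+h'^{-2}}\,d\sigma\ge\int\sqrt{\cJ(v)^2+v'^2}\,\gamma\,d\sigma.
\]

Let $v_t$ be the evolution of $v$ under the Ornstein--Uhlenbeck semigroup generated by $\mathcal L=\partial_\sigma^2-k^2\sigma\partial_\sigma$. For $t>0$, the function $v_t$ takes values in $(0,\nu(M))$ and has bounded derivatives. Set $F=(\cJ(v_t)^2+v_t'^2)^{1/2}$. Using $(\mathcal Lv_t)'=\mathcal Lv_t'-k^2v_t'$ and integrating by parts, we find
\[
\frac d{dt}\int F\gamma=-\int\left(\frac{(\cJ\cJ''+k^2)\,v_t'^2}F+\frac{(\cJ v_t''-\cJ'v_t'^2)^2}{F^3}\right)\gamma.
\]
Here $\cJ$ and its derivatives are evaluated at $v_t$. The boundary terms vanish because $\cJ/F$, $v_t'/F$ and $\cJ'$ are bounded. By \eqref{eq:J}, the right-hand side is non-positive. Finally, $\int F\gamma$ tends to $\int\sqrt{\cJ(v)^2+v'^2}\,\gamma$ as $t\to0$, and to $\cJ(\int v\gamma)$ as $t\to\infty$.
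\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:iso}]
We may assume that $s|_{\partial E}$ is a Morse function, after applying a shear $(s,\omega)\mapsto(s+\langle\varepsilon,\omega\rangle,\omega)$ with $\varepsilon\in\R^{2n}$ small and generic. The slices $E_s\subset S$ are then smooth for all but finitely many $s$, and $m(s)=|E_s|$ is absolutely continuous.

Let $N_\omega$ be the component of $N$ tangent to $S$. Then $-m'$ and $\Per_b(E_s)$ are the integrals over $\partial E_s$ of $N_s/|N_\omega|$ and $|N_b|/|N_\omega|$, respectively. The coarea formula on $\partial E$ and Minkowski's inequality give
\begin{equation}\label{eq:slicing}
\Per(E)\ge\int\sqrt{m'^2+R^{-2}\Per_b(E_s)^2}\;W\,ds.
\end{equation}

Define $\rho>\rho_0$ by $\nu(E)=\nu(\Omega_\rho)$, so that $\cJ(\nu(E))=R_\rho^{2n}$. We may suppose $\Per(E)\le R_\rho^{2n}$, since otherwise there is nothing to prove. By \eqref{eq:W} we have $n\rho\,\nu(E)\le R_\rho^{2n}$, and therefore
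\[
2\sup(mW)\le\int|(mW)'|\le\Per(E)+2\pi n\,\nu(E)\le\Big(1+\frac{2\pi}\rho\Big)R_\rho^{2n}\le2.8\,R_\rho^{2n}.
\]
Fix a smooth slice with $0<m(s)<1$, and let $L$ be as in Lemma~\ref{lem:slice}. Since $m(s)\ge0.7\,e^{-nL}$ and $R\le1$, the last bound gives
\[
R(s)^{-2}\ge\max\{1,De^{-L}\},\qquad D=2^{-1/n}R_\rho^{-2}.
\]
The function $(e^L-1)/L$ is increasing, and $(1-e^{-L})/L$ is decreasing. Hence
\[
R(s)^{-2}\,\frac{e^L-1}L\ge\frac{D-1}{\log D}.
\]

We check that the right-hand side exceeds $K_n$. Note that $R_\rho\le(2\pi-\rho)/\rho$ and that $K_n$ decreases with $n$.
\begin{itemize}
\item If $n\ge4$, then $R_\rho\le1/24$ and $D>480$. So $(D-1)/\log D>77$, while $K_n\le K_4<60$.
\item If $n=2,3$, then $R_\rho\le1/99$ and $D>6900$. So $(D-1)/\log D>700$, while $K_n\le K_2<286$.
\end{itemize}
Lemma~\ref{lem:slice} now yields $R^{-2}\Per_b(E_s)^2\ge6n\,\cI(m(s))^2$. This is trivially true when $m(s)\in\{0,1\}$. We conclude by \eqref{eq:slicing} and Lemma~\ref{lem:bobkov}.
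\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:FK}]
Let $f\in C_c^\infty(\Omega)$, where $\nu(\Omega)\le\nu(\Omega_\rho)$. Let $f^*(s)$ be the non-decreasing function on $\R$ which is equimeasurable, with respect to $W\,ds$, with $|f|$. It is bounded and vanishes for $s\le s_\rho$.

For a.e.\ $\tau>0$, Proposition~\ref{prop:iso} applies to $\{|f|>\tau\}$. By the coarea formula, for $s_1<s_2$,
\[
\int_{s_1}^{s_2}W\,df^*\le\int_{\{f^*(s_1)<|f|<f^*(s_2)\}}|\nabla f|\,d\nu,
\]
and the set on the right has measure at most $\int_{s_1}^{s_2}W\,ds$. Hence $f^*$ is Lipschitz. H\"older's inequality on the intervals of finer and finer partitions gives $\int|(f^*)'|^pW\,ds\le\int|\nabla f|^p\,d\nu$. The statement follows from Proposition~\ref{prop:red}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:aperture}]
We have $P_8(0.96)<0$, so $\eta_{2n}\ge\eta_8>0.96$ for $n\ge4$. By Theorem~\ref{thm:two}, $\rho_n^*>\rho_0$. Theorem~\ref{thm:FK} then gives \eqref{eq:best} for $a\le|C_{\rho_n^*}\cap B_1|$. For larger $a$, the circular cone of aperture $a$ violates \eqref{eq:best}, by Theorem~\ref{thm:main}.

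Finally, a cone that meets $\cZ$ contains some $C_\rho$, up to the isometry $(\xi,z)\mapsto(\bar\xi,-z)$. Its constant is therefore at most $\pi^2n^2$.
\end{proof}

\begin{rem}\label{rem:fail}
Let $n=1$ and $\Omega=\R\times A$, where $A$ is an arbitrarily short arc. Since $\nabla_b=0$, the test functions $\varphi(s/j)g(\omega)$ show that the corresponding cone has constant $0$. So Theorem~\ref{thm:FK} has no analogue in $\bH^1$.

Now let $n\ge2$ and $p=2$. The half-space $\{x_1>0\}$ has the same aperture as $C_0$. The restriction of $x_1$ to the unit sphere has $|\nabla x_1|\le1$, and its square has mean $R^2/2n$ on each slice. Hence
\[
c_n^\perp(\{x_1>0\})\le2n\,\frac{\int W}{\int R^2W}.
\]
By convexity, $-\log W\le-sW'/W$, so $\int(-\log W)W\le\int W$. Jensen's inequality gives $\int R^2W\ge e^{-1/n}\int W$. Thus $c_n^\perp(\{x_1>0\})\le2ne^{1/n}$, which is smaller than $c_n^\perp(C_0)$ by Theorem~\ref{thm:two}.
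\end{rem}

\appendix
\section{The radial constant}

The vanishing of the radial constant was proved in \cite[Theorem 1]{FP} for $p=2$. It persists exactly up to $p=2n+3$, which is Juillet's measure contraction exponent \cite{Ju}.

\begin{prop}
Let $d=2n+3$ and $1<p<\infty$. Then
\[
\inf_{u\in C_c^\infty(\bH^n\setminus\{0\})}\frac{\int|\langle\nH u,\nH\delta\rangle|^p}{\int|u|^p\delta^{-p}}=\left(\frac{\max\{p-d,0\}}p\right)^p.
\]
\end{prop}

\begin{proof}
In the coordinates $(t,\varpi,r)$ of \cite[Section 2]{FP}, one has $\nH\delta=\partial_t+(r/t)\partial_r$. The volume density is $t^{2n+1}\mu(r)$, where, up to a constant factor and with $a=r/2$,
\[
\mu=\Big(\frac{\sin a}a\Big)^{2n-1}\int_0^1\theta^2\,\frac{\sin\theta a}{\theta a}\,d\theta.
\]
In particular $\mu(0)>0$, and $\mu$ decreases in $|r|$. Replacing $r$ by $\tau=r/t$, we get $\nH\delta=\partial_t$, and the density becomes $t^{d-1}\mu(\tau t)$.

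For $p>d$, the one-dimensional Hardy inequality with weight $t^{d-1}$ and constant $((p-d)/p)^p$ holds on every interval $(0,l)$, for functions vanishing near $0$. Since $t\mapsto\mu(\tau t)$ is a superposition of indicator functions of such intervals, the lower bound follows.

Conversely, take $u=g(r)h(\tau)$, where $h\in C_c^\infty(0,\infty)$, and $g$ is smooth, zero for $r\le0$ and near $0$, and constant near $2\pi$. This is a Lipschitz function with compact support away from the origin. Its quotient is
\[
\frac{\int_0^{2\pi}|g'|^pr^{d-1}\mu\,dr}{\int_0^{2\pi}|g|^pr^{d-1-p}\mu\,dr}.
\]
For $p\ge d$, choose almost optimal functions for the one-dimensional inequality, supported near $r=0$. For $p<d$, let $g$ increase from $0$ to $1$ on $[\varepsilon,2\varepsilon]$ and equal $1$ afterwards. The quotient is then $O(\varepsilon^{d-p})$.
\end{proof}

\end{document}
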